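# A Kramers–Rice Law for Piecewise Deterministic Markov Processes. Spike latency and firing rate of neurons with stochastic ion channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $1+o(1)$, the mean first spike latency, the mean interspike interval and the firing rate of an excitable neuron with $N$ stochastic ion channels. The first part shows that the most likely paths to a voltage threshold always graze it. The second part proves a local limit theorem under a change of probability along these paths. The third part deduces that the spike train is asymptotically Poisson, with rate $KN^\kappa(\log N)^\ell e^{-N\Delta}$. We assume neither reversibility nor ellipticity, and the optimal paths need not be unique or nondegenerate. For the 2-dimensional Morris–Lecar model, $\kappa=\ell=0$ and $K$ is explicit at all but countably many thresholds.

## 1 Introduction

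This paper concerns the spontaneous spikes of a neuron whose ion channels open and close at random. We obtain asymptotic equivalents of the mean first spike latency, the mean interspike interval and the firing rate as the number $N$ of channels grows. Lemaire, Thieullen and Thomas [18] name these three quantities as the motivation for their numerical study of Piecewise Deterministic Markov Processes (PDMPs). They treat functions of the state at a fixed time and leave the spike statistics open.

A PDMP, in the sense of Davis [9], follows a differential equation between random jumps. In a conductance-based model the equation governs the membrane potential $v$, and the jumps are channel transitions whose rates depend on $v$. As $N\to\infty$ the process converges on bounded time intervals to a deterministic model such as Morris–Lecar or Hodgkin–Huxley [21]. We consider the excitable regime, in which this limit has a globally attracting rest state. A visit of $v$ to a threshold $c$ is then a rare event. Direct simulation, with or without a multilevel estimator, must generate exponentially many transitions to see a single spike.

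Let $\tau_N$ be the first time at which $v$ reaches $c$, and let $\Delta$ be the minimal large deviation cost of reaching $c$ from rest. We prove that there are $K>0$, a rational $\kappa\ge0$ and an integer $\ell\ge0$ such that

$$\mathbb E[\tau_N]\sim\frac1{r_N},\qquad r_N=K\,N^{\kappa}(\log N)^{\ell}\,e^{-N\Delta}. \tag{1}$$

The stationary firing rate is equivalent to $r_N$, the mean interspike interval is equivalent to $1/r_N$, and the rescaled spike train converges to a Poisson process. If the optimal paths $\gamma$ are nondegenerate, then $\kappa=\ell=0$ and

$$K=\frac1{2\pi}\sum_\gamma\sqrt{\frac{a(\gamma)}{\mu(\gamma)\,J(\gamma)}} . \tag{2}$$

Here $-a$ is the second derivative of the voltage at the threshold, $\mu$ is a Lagrange multiplier and $J$ is the determinant of a linear differential system. All three are obtained from ordinary differential equations that do not involve $N$.

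Spontaneous firing has been studied by formal methods since Chow and White [8]. Keener and Newby [15], Newby, Bressloff and Keener [20] and Newby [19] apply WKB expansions to Morris–Lecar models with fast sodium channels. Rigorous large deviation theory [14, 23] addresses the exponential order only. Prefactors of Eyring–Kramers type have been proved when the invariant measure is explicit [6, 17], recently also for a hypoelliptic diffusion [24]. Without this knowledge they are available for uniformly elliptic diffusions leaving a domain through a noncharacteristic boundary, under nondegeneracy conditions [10, 16]. The general formula for a passage through a saddle was derived formally in [5]. Rice's formula for piecewise smooth processes [4] expresses a crossing rate through the stationary density, which is unknown here. To our knowledge, neither (1) nor (2) has been proved for a conductance-based neuron.

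Our situation differs from these in two ways. There is no saddle, and the noise does not act on the variable that has to cross the threshold. As a consequence the optimal paths touch the threshold tangentially, and the voltage exceeds it by $O(1/N)$ only, far below the scale $N^{-1/2}$ of its fluctuations.

The proof follows Laplace's method on path space [2, 3], with a change of jump rates akin to that of [18, Proposition 2.2]. It adds three ingredients.

- Gaussian factors inserted at finitely many times, a form of the Hubbard–Stratonovich device, reduce the problem to a finite-dimensional integral with an analytic phase. This is what removes all nondegeneracy assumptions.
- A deformation of the jump times, in the spirit of Carlen and Pardoux [7], gives a local limit theorem for the voltage at scale $1/N$.
- Invariance under time shifts forces the slope of the voltage at the threshold to be Gaussian. This produces the factor $1/2\pi$ of Rice's formula [22].

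As an application we prove that (2) holds for the Morris–Lecar PDMP of [18], in the excitable regime, at all but countably many thresholds. Our statements are limits in $N$ for a fixed model. We give no rate for them, and no uniformity with respect to a slow–fast parameter.

Section 2 defines the model, describes its optimal paths and introduces the change of probability. Section 3 contains the local estimates (Theorems 3.1 and 3.2). Section 4 proves (1) and (2) (Theorems 4.1 and 4.2). Section 5 treats the Morris–Lecar model.

## 2 The model and its optimal paths

### 2.1 Construction

A channel has states $0,\dots,m$. Its transitions $k=(i,j)$ form a connected graph in which $(j,i)$ is allowed whenever $(i,j)$ is. Transition $k$ occurs at rate $\alpha_k(v)$. Let $y_i$ be the fraction of the $N$ channels in state $i$. Thus $y=(y_1,\dots,y_m)$ lies in the simplex $\mathcal S=\{y\ge0:\sum y_i\le1\}$, and $y_0=1-\sum_{i\ge1}y_i$. Between transitions, $\dot v=f(v,y)$.

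We write $x=(v,y)\in E=[v_-,v_+]\times\mathcal S$ and $d=m+1$. Let $e_1,\dots,e_m$ be the canonical basis of $\mathbb R^m$ and $e_0=0$. For $k=(i,j)$ set $\zeta_k=(0,e_j-e_i)$ and $\lambda_k(x)=y_i\alpha_k(v)$. The PDMP $X_t=(v_t,y_t)$ has generator

$$\mathcal A_Ng(x)=f(x)\,\partial_vg(x)+N\sum_k\lambda_k(x)\big(g(x+\zeta_k/N)-g(x)\big).$$

Starting points always satisfy $Ny\in\mathbb Z^m$.

**Assumption 2.1.** The functions $f$ and $\alpha_k$ are real analytic in a neighbourhood of their domains, $\alpha_k>0$, and $f(v_-,\cdot)>0>f(v_+,\cdot)$.

For $p=(p^v,q)\in\mathbb R\times\mathbb R^m$ let

$$H(x,p)=p^vf(x)+\sum_k\lambda_k(x)\big(e^{\zeta_k\cdot p}-1\big).$$

The deterministic limit is the flow $\phi_t$ of the vector field $b=H_p(\cdot,0)$.

**Assumption 2.2.** An equilibrium $x^*=(v^*,y^*)$ of $b$ attracts every point of $E$, and the eigenvalues of $A_*=Db(x^*)$ have negative real parts.

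The point $x^*$ is then interior to $E$. The action of an absolutely continuous path $\gamma$ in $E$ is

$$I(\gamma)=\int\sup_p\big(p\cdot\dot\gamma-H(\gamma,p)\big)\,dt,$$

and $I=\infty$ for other paths. Let $\mathrm{Ent}(\omega|\lambda)=\omega\log(\omega/\lambda)-\omega+\lambda$. By convex duality [23], $I(\gamma)$ is the minimum of $\int\sum_k\mathrm{Ent}(\omega_k|\lambda_k(\gamma))\,dt$ over the fluxes $\omega_k(t)\ge0$ such that $\dot\gamma=(f(\gamma),0)+\sum_k\omega_k\zeta_k$.

We use two facts from [11, Theorem 1.1], valid on every bounded time interval. The level sets of $I$ are compact for uniform convergence. For every closed set $\mathcal C$ of paths,

$$\limsup_{N\to\infty}\frac1N\log\sup_x\mathbb P_x(X\in\mathcal C)\le-\inf_{\mathcal C}I. \tag{3}$$

Fix a threshold $c>v^*$. Writing $\gamma^v$ for the voltage component of a path, set

$$\Delta=\inf\{I(\gamma):\ \gamma:(-\infty,0]\to E,\ \gamma^v(0)\ge c\}.$$

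**Assumption 2.3.** $\Delta<\infty$, and $\nabla_yf$ vanishes neither at $x^*$ nor on $\{c\}\times\operatorname{int}\mathcal S$.

Assumptions 2.1–2.3 are in force from now on.

**Remark 2.1.** Several channel types in fixed rational proportions fit this setting: group them into $N$ identical units and regard each unit as one channel. This covers the channel and subunit versions of the Hodgkin–Huxley model. For these, the condition on $\nabla_yf$ holds when $v^*$ and $c$ differ from the potassium reversal potential.

### 2.2 Optimal paths

Let $\mathcal M$ be the set of minimizers in the definition of $\Delta$. We extend them to $t>0$ by $\gamma(t)=\phi_t(\gamma(0))$.

**Proposition 2.1.** *We have $\Delta>0$, and $\mathcal M$ is nonempty and compact for locally uniform convergence. Every $\gamma\in\mathcal M$ is interior to $E$ on $(-\infty,0]$, and the following hold.*

1. *There is a momentum $p$ on $(-\infty,0]$ with $\dot\gamma=H_p$, $\dot p=-H_x$, $H(\gamma,p)=0$ and $p(0)=(\mu,0)$, where $\mu>0$.*
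2. *There are a neighbourhood $O$ of $x^*$, an analytic map $\pi:O\to\mathbb R^d$ and constants $T_0,C_0,\theta>0$, all independent of $\gamma$, such that $p=\pi(\gamma)$ on $(-\infty,-T_0]$ and*
$$|\gamma(t)-x^*|+|p(t)|\le C_0e^{\theta t},\qquad t\le0. \tag{4}$$
*Moreover $p$ depends continuously on $\gamma$.*
3. *$\gamma^v(0)=c$, $\gamma^v(t)<c$ for $t\ne0$, $f(\gamma(0))=0$, and $a:=-(b\cdot\nabla f)(\gamma(0))>0$.*
4. *For each $t<0$, the map $\gamma\mapsto\gamma(t)$ is injective on $\mathcal M$.*

**Definition 2.1.** Along $(\gamma,p)$, let $A$ be the Jacobian of $H_p$ in $x$, and let $B=H_{xx}$ and $D=H_{pp}$. The Jacobi equations are

$$\dot{\mathsf X}=A\mathsf X+D\mathsf P,\qquad\dot{\mathsf P}=-B\mathsf X-A^\top\mathsf P. \tag{5}$$

Their solutions vanishing at $-\infty$ are the variations of $(\gamma,p)$ along the graph of $\pi$. They form a space of dimension $d$. Write a basis as the columns of two $d\times d$ matrices, normalized by

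$$\lim_{t\to-\infty}\det\mathsf P(t)\,\exp\Big(-\int_t^0\operatorname{tr}A\Big)=1. \tag{6}$$

This is possible by Liouville's formula, because $B=O(|p|)$ is integrable. Let $J(\gamma)$ be the determinant of the matrix formed by the first row of $\mathsf X(0)$ and the last $m$ rows of $\mathsf P(0)$. We call $\gamma$ *nondegenerate* if $J(\gamma)\ne0$.

**Lemma 2.1.** *For all $\delta,T>0$ there are $\eta,S>0$ with the following property. For large $N$, if $X$ starts from any point at a time before $-S$, then*

$$\mathbb P(v_0\ge c-\eta)\le e^{-N(\Delta-\delta)},\qquad \mathbb P\Big(v_0\ge c-\eta,\ \inf_{\gamma\in\mathcal M}\sup_{[-T,T]}|X-\gamma|\ge\delta\Big)\le e^{-N(\Delta+\eta)}.$$

**Proof of Proposition 2.1.**

*Step 1: compactness.* The sets $\phi_t(E)$ shrink to $x^*$. Hence the only orbit of $b$ that stays in $E$ for all negative times is constant. Paths of zero action are orbits, so compactness of level sets gives:

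$(*)$ if for every $R$ the action of $\gamma_k$ on $[s_k-R,s_k]$ tends to $0$, then $\gamma_k(s_k)\to x^*$.

In particular, every path of finite action tends to $x^*$ at $-\infty$. By diagonal extraction, $\mathcal M$ is nonempty and compact, and $\Delta>0$.

The convergence to $x^*$ is uniform on $\mathcal M$. Indeed, if $\gamma_k\to\gamma$ in $\mathcal M$, lower semicontinuity on $[-T,0]$ gives $\limsup_kI(\gamma_k|_{(-\infty,-T]})\le I(\gamma|_{(-\infty,-T]})$. The right side is small for large $T$, so $(*)$ applies along any $s_k\to-\infty$.

*Step 2: Hamilton's equations.* Let $\gamma=(\bar v,\bar y)\in\mathcal M$ have optimal flux $\bar\omega$, and let $T$ be large. Consider the pairs $z=(y,\omega)$ on $[-T,0]$ such that $y\in\mathcal S$, $y(-T)=\bar y(-T)$, $(0,\dot y)=\sum_k\omega_k\zeta_k$, and

$$\mathcal E(z):=\int_{-T}^0\sum_{(i,j)}\mathrm{Ent}\big(\omega_{ij}\,|\,y_i\alpha_{ij}(\bar v)\big)\,dt<\infty .$$

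This set is convex, $\mathcal E$ is convex on it, and it contains $\bar z=(\bar y,\bar\omega)$. The voltage driven by $\bar z+\varepsilon(z-\bar z)$ is $\bar v+\varepsilon\,\delta v+O(\varepsilon^2)$, where

$$\dot{\delta v}=\partial_vf(\gamma)\,\delta v+\nabla_yf(\gamma)\cdot(y-\bar y),\qquad\delta v(-T)=0.$$

The action of the perturbed path is at most $\Delta+\varepsilon\Gamma(z)+O(\varepsilon^2)$, with

$$\Gamma(z)=\mathcal E(z)-\mathcal E(\bar z)-\int_{-T}^0\varsigma\,\delta v\,dt,\qquad\varsigma=\sum_k\frac{\alpha_k'}{\alpha_k}(\bar v)\big(\bar\omega_k-\lambda_k(\gamma)\big).$$

Hence no $z$ has both $\Gamma(z)<0$ and $\delta v(0)>0$. Some $z$ has $\delta v(0)>0$: add to $\bar y$ a small bump in the direction $\nabla_yf(x^*)$, supported near $-T$. By convex separation there is $\mu\ge0$ such that $\Gamma(z)-\mu\,\delta v(0)\ge0$ for all $z$. If $\bar v(0)>c$, we may take $\mu=0$.

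Define $p^v$ by $\dot p^v=-\partial_vf(\gamma)p^v-\varsigma$ and $p^v(0)=\mu$. Put $g_i=p^v\partial_{y_i}f(\gamma)$ for $i\ge1$, and $g_0=0$. Differentiating $p^v\delta v$ shows that $\bar z$ minimizes $\mathcal E(z)-\int g\cdot y\,dt$. Let $h$ solve

$$\dot h_i+\sum_j\alpha_{ij}(\bar v)(h_j-h_i)+g_ih_i=0,\qquad h_i(0)=1 .$$

This solution is positive. Differentiating $\sum_iy_i\log h_i$ gives

$$\mathcal E(z)-\int g\cdot y\,dt=\int\sum_{(i,j)}\mathrm{Ent}\big(\omega_{ij}\,|\,y_i\alpha_{ij}(\bar v)h_j/h_i\big)\,dt-\sum_i\bar y_i(-T)\log h_i(-T).$$

The last integral vanishes for the solution of a forward Kolmogorov equation, so it vanishes for $\bar z$. With $q_i=\log(h_i/h_0)$ we obtain $\bar\omega_k=\lambda_k(\gamma)e^{\zeta_k\cdot p}$. The rates per channel are therefore bounded, and $\gamma$ stays interior. The equations for $\gamma$, $p^v$ and $q$ are Hamilton's equations.

The flux determines $q$, and $\dot q(0)=-\mu\nabla_yf(\gamma(0))$ determines $\mu$ when $\bar v(0)=c$. So $p$ does not depend on $T$. If $\mu=0$, then $p\equiv0$ and $\Delta=0$. Therefore $\mu>0$ and $\bar v(0)=c$.

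*Step 3: behaviour at $-\infty$.* Transitions come in opposite pairs, so

$$\dot p=-Db(\gamma)^\top p+O\Big(\sum_k(\cosh(\zeta_k\cdot p)-1)\Big).$$

The rates $\lambda_k(\gamma)$ are bounded below, and $\mathrm{Ent}(e^s|1)+\mathrm{Ent}(e^{-s}|1)\ge2(\cosh s-1)$. The remainder is thus integrable on $(-\infty,0]$. Since $Db(\gamma(t))\to A_*$, it follows that $p(t)\to0$ as $t\to-\infty$. Conservation of $H$ gives $H=0$, which proves item 1.

The point $(x^*,0)$ is a hyperbolic equilibrium of the Hamiltonian flow. Its unstable subspace is $\{(\Sigma_*p,p)\}$, where

$$\Sigma_*=\int_0^\infty e^{tA_*}H_{pp}(x^*,0)e^{tA_*^\top}dt .$$

The $y$-block of $H_{pp}$ is positive definite and $\nabla_yf(x^*)\ne0$. By Kalman's criterion, $\Sigma_*$ is invertible. The local unstable manifold is therefore an analytic graph $p=\pi(x)$ over a neighbourhood $O$, on which the backward flow contracts exponentially.

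By Step 1, all optimal paths stay in $O$ up to a common time $-T_0$. They lie on the graph near $-\infty$, hence up to $-T_0$. Continuous dependence on $\gamma(-T_0)$ and compactness complete item 2.

*Step 4: grazing.* Optimal paths and their momenta are analytic in $t\le0$. So $q$ cannot vanish on an interval, since otherwise $\Delta=0$.

If $\gamma^v(t)\ge c$ for some $t<0$, the action on $[t,0]$ vanishes, and so does $q$. If $\gamma^v(t)\ge c$ for some $t>0$, then $\gamma(t+\cdot)$ is an optimal path whose $q$ vanishes on $[-t,0]$. Both cases are impossible.

Next, $0=H(\gamma(0),p(0))=\mu f(\gamma(0))$. Both one-sided second derivatives of $\gamma^v$ at $0$ equal $-a$, so $a\ge0$. Since $\dot p(0)=-\mu\nabla f(\gamma(0))$, the third derivatives satisfy

$$(\gamma^v)'''(0+)=(\gamma^v)'''(0-)+\mu\,(\nabla f\cdot D\nabla f)(0)>(\gamma^v)'''(0-).$$

If $a=0$, the maximum at $0$ would require $(\gamma^v)'''(0-)\ge0\ge(\gamma^v)'''(0+)$. Hence $a>0$.

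Finally, suppose two optimal paths meet at a time $t<0$. Exchanging their pasts gives two admissible paths of total action $2\Delta$. These are optimal, hence analytic, so the original paths coincide. ∎

**Proof of Lemma 2.1.** By the Markov property we may start at $-S$. Suppose that one of the bounds fails for $(\eta,S)=(1/k,k)$ and infinitely many $k$. Then (3) provides paths on $[-k,T]$ with $\gamma_k^v(0)\ge c-1/k$. In the first case their action is at most $\Delta-\delta$. In the second it is at most $\Delta+1/k$, and their distance to $\mathcal M$ on $[-T,T]$ is at least $\delta$. A limit point contradicts the definition of $\Delta$ or that of $\mathcal M$. ∎

### 2.3 Change of probability

Fix $T\ge T_0$ and times $-T=t_1<\dots<t_n<t_{n+1}=0$, to be chosen in Theorem 3.1. A *broken extremal* with parameters $(x_1,\xi)\in O\times\mathbb R^{nd}$ is a pair $(\gamma,p)$ on $(-\infty,0]$ such that:

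- $\gamma$ is continuous, $\gamma(t_1)=x_1$, and $p=\pi(\gamma)$ before $t_1$;
- Hamilton's equations hold away from the $t_i$;
- $p(t_i+)-p(t_i-)=\xi_i$ for $1\le i\le n$.

Optimal paths are broken extremals with $\xi=0$. We only use parameters in a compact neighbourhood of theirs, so small that $\gamma$ is interior to $E$ and (4) holds with $2C_0$.

Start $X$ at time $-S_N$, where $S_N=(\log N)^2$. Let $\mathbb Q$ be its law up to time $0$ when the rate of transition $k$ is multiplied by $e^{\zeta_k\cdot p(t)}$. Set $Y_t=\sqrt N(X_t-\gamma(t))$, $U=N(v_0-c)$, and

$$R_N=N\int_{-S_N}^0\big[H(X,p)-H(\gamma,p)-H_x(\gamma,p)\cdot(X-\gamma)\big]dt-\frac12\sum_{i=1}^n|Y_{t_i}|^2 .$$

**Proposition 2.2.** *Suppose $\gamma^v(0)=c$ and $p(0)=(\mu,0)$, and put $w_i=\gamma(t_i)-\xi_i$. Then*

$$\prod_{i=1}^ne^{-N|X_{t_i}-w_i|^2/2}\,\frac{d\mathbb P}{d\mathbb Q}=\exp\Big(-N\big(I(\gamma)+\tfrac12|\xi|^2\big)-\mu U+R_N+o(1)\Big),$$

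*where the $o(1)$ is bounded by a deterministic sequence tending to $0$.*

**Proof.** The likelihood ratio is $\exp\big(-N\int p\cdot dX+N\int H(X,p)\,dt\big)$. Integration by parts gives

$$\int p\cdot d(X-\gamma)=\frac{\mu U}N+\int H_x(\gamma,p)\cdot(X-\gamma)\,dt-\sum_i\xi_i\cdot(X_{t_i}-\gamma(t_i))+O(e^{-\theta S_N}).$$

The terms containing $\xi_i$ cancel the cross terms of $|X_{t_i}-\gamma(t_i)+\xi_i|^2/2$. Finally $I(\gamma)=\int(p\cdot\dot\gamma-H)\,dt$, and the part of this integral before $-S_N$ is $o(1/N)$. ∎

## 3 Local estimates

This section studies $Y$ and $R_N$ under $\mathbb Q$. The two theorems are stated first and proved in Sections 3.2 and 3.3. Constants $C$ do not depend on $N$, on the starting point or on the broken extremal. We write $\|Y\|=\sup_{[-T,0]}|Y|$.

For a broken extremal, define $A,B,D$ as in Definition 2.1. Define $\hat J$ in the same way as $J$, but with the jumps $\mathsf P(t_i+)=\mathsf P(t_i-)+\mathsf X(t_i)$ added to (5). Let $G$ be the solution of $dG=AG\,dt+D^{1/2}dW$ on $(-\infty,0]$ with bounded second moments, where $W$ is a Brownian motion. Set

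$$R=\frac12\int_{-\infty}^0G\cdot BG\,dt-\frac12\sum_{i=1}^n|G_{t_i}|^2 .$$

**Theorem 3.1.** *One can choose $T$ and the $t_i$ so that the following hold.*

1. *$\mathbb E_{\mathbb Q}\,e^{4R_N}\le C$ and $\mathbb E_{\mathbb Q}\,e^{\|Y\|^2/C}\le C$.*
2. *If the parameters of the extremals converge as $N\to\infty$, then $(Y|_{[-T,0]},R_N)$ converges in law to $(G|_{[-T,0]},R)$, for any starting points.*
3. *$\hat J>0$. The measure $\mathbb E[e^R;G_0\in\cdot\,]$ is a multiple of a centred nondegenerate Gaussian law, and its voltage marginal has density $(2\pi\hat J)^{-1/2}$ at $0$.*

Let $\mathcal N_\gamma$ be this Gaussian law conditioned on a zero voltage component.

**Theorem 3.2.** *Shrink the set of parameters if necessary, and consider broken extremals with $\gamma^v(0)=c$.*

1. *For every $r$ and every interval $\mathcal I$ of length one, $\sqrt N\,\mathbb E_{\mathbb Q}[e^{R_N+r\|Y\|};\,U\in\mathcal I]\le C_r$.*
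2. *If the parameters converge, $\psi$ is continuous with compact support and $g$ is bounded and Lipschitz, then for any starting points*
$$\sqrt N\,\mathbb E_{\mathbb Q}\big[e^{R_N}g(Y_0)\psi(U)\big]\longrightarrow(2\pi\hat J)^{-1/2}\int\psi(u)\,du\int g\,d\mathcal N_\gamma .$$

### 3.1 Preliminary lemma

Under $\mathbb Q$ we have

$$dY=\sqrt N\big(H_p(X,p)-H_p(\gamma,p)\big)\,dt+dM . \tag{7}$$

Here $M$ is a martingale with jumps $O(N^{-1/2})$ and bracket $\int H_{pp}(X,p)\,dt$. For any martingale with such jumps and a bounded bracket density, Bernstein's inequality reads

$$\mathbb Q\Big(\sup_{s\le t\le s+u}|M_t-M_s|\ge r\,\Big|\,\mathcal F_s\Big)\le C\exp\Big(-\frac{r^2}{C(u+r/\sqrt N)}\Big). \tag{8}$$

**Lemma 3.1.** *There are $T_1,\varepsilon_0>0$, depending only on the model and on $C_0,\theta$, such that $\mathbb E_{\mathbb Q}\,e^{\varepsilon_0|Y_t|^2}\le C$ for $-S_N/2\le t\le-T_1$.*

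**Proof.** A compact neighbourhood of $E$ is attracted to $x^*$ uniformly and exponentially fast. For large $s_0$, the function $V(x)=\int_0^{s_0}|\phi_s(x)-x^*|^2ds$ satisfies on this neighbourhood

$$V\asymp|x-x^*|^2,\qquad|\nabla V|\le C|x-x^*|,\qquad b\cdot\nabla V\le-\tfrac12|x-x^*|^2 .$$

Put $V_t(x)=V(x^*+x-\gamma(t))$ for $t\le-T_1$. By (4),

$$H_p(x,p)-H_p(\gamma,p)=b(x^*+x-\gamma)+O\big(e^{\theta t}|x-\gamma|\big).$$

Let $\mathcal A_t^{\mathbb Q}$ be the generator under $\mathbb Q$. For large $T_1$ and small $\varepsilon$, Taylor's formula gives

$$(\partial_t+\mathcal A_t^{\mathbb Q})e^{\varepsilon NV_t}\le\big(C-\varepsilon N|x-\gamma|^2/4+C\varepsilon^2N|x-\gamma|^2\big)e^{\varepsilon NV_t}\le\big(C-\varepsilon NV_t/C\big)e^{\varepsilon NV_t}.$$

By Jensen's inequality, $l(t)=\log\mathbb E_{\mathbb Q}\,e^{\varepsilon NV_t(X_t)}$ satisfies $l'\le C-l/C$. Since $l(-S_N)\le CN$, we get $l(t)\le C+CNe^{-(t+S_N)/C}$. This is bounded for $t\ge-S_N/2$. ∎

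### 3.2 Proof of Theorem 3.1

*Step 1: moments.* Since $H(\cdot,0)=0$ and $E$ is convex, the integrand of $R_N$, including its factor $N$, is bounded by $C_1e^{\theta t}|Y_t|^2$. Since $|Y|\le C\sqrt N$, the times before $-S_N/2$ contribute $o(1)$.

Choose $T\ge\max(T_0,T_1)$ with $4C_1e^{-\theta T}/\theta\le\varepsilon_0$. By Jensen's inequality and Lemma 3.1, $\exp\big(4C_1\int_{-S_N/2}^{-T}e^{\theta t}|Y_t|^2dt\big)$ has bounded expectation.

Let the mesh of the $t_i$ be $\delta\le1$, and put $m_i=\min\big(\sqrt N,\ \sup_{[t_i,t_{i+1}]}|M-M_{t_i}|\big)$. By (7) and Gronwall's lemma, $|Y_t|\le C(|Y_{t_i}|+m_i)$ on $[t_i,t_{i+1}]$. By (8), $\mathbb E_{\mathbb Q}[e^{\varepsilon_1m_i^2}\,|\,\mathcal F_{t_i}]\le C$ for some $\varepsilon_1>0$ independent of the subdivision. The contribution of $[t_i,t_{i+1})$ to $R_N$ is at most

$$C_2\delta\big(|Y_{t_i}|^2+m_i^2\big)-\tfrac12|Y_{t_i}|^2,$$

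with $C_2$ also independent of the subdivision. Take $\delta$ with $C_2\delta\le\min(1/2,\varepsilon_1/4)$.

Conditioning successively at $t_n,\dots,t_1$ bounds $\mathbb E_{\mathbb Q}e^{4R_N}$. The same bound holds when $R_N$ is truncated at any time $t\le0$. The estimate on $\|Y\|$ follows from $\|Y\|\le C(|Y_{t_1}|+\sum_im_i)$.

*Step 2: convergence.* By (7), Lemma 3.1 and the martingale central limit theorem [13, Theorem 7.1.4], $Y$ is tight on bounded intervals. Every limit solves the linear equation defining $G$ and has bounded second moments. Such a solution is unique in law because $A(t)\to A_*$ as $t\to-\infty$.

The part of $R_N$ before a time $-T'$ is $O(e^{-\theta T'})+o(1)$ in $L^1$. Taylor's formula treats the remaining part. This proves item 2.

*Step 3: the Gaussian integral.* Let $R(t)$ be $R$ truncated at time $t$. By Fatou's lemma, $\mathbb E\,e^{4R(t)}\le C$. Since $R(t)$ is a quadratic form, the measure $\mathbb E[e^{R(t)};G_t\in\cdot\,]$ is a centred Gaussian law multiplied by a mass $\mathfrak m(t)$. Its covariance $\Sigma(t)$ is bounded. It is nondegenerate, because $\operatorname{Cov}(G_t)\to\Sigma_*$ at $-\infty$ and positivity persists.

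Itô's and Wick's formulas give, away from the $t_i$,

$$\dot{\mathfrak m}=\tfrac12\operatorname{tr}(B\Sigma)\,\mathfrak m,\qquad\dot\Sigma=A\Sigma+\Sigma A^\top+D+\Sigma B\Sigma .$$

At $t_i$, the mass is divided by $\det(1+\Sigma)^{1/2}$, and $\Sigma$ becomes $\Sigma(1+\Sigma)^{-1}$.

Let $\mathsf P$ solve $\dot{\mathsf P}=-(A^\top+B\Sigma)\mathsf P$ and be multiplied on the left by $1+\Sigma(t_i-)$ at each $t_i$. Normalize it by (6), and put $\mathsf X=\Sigma\mathsf P$. Then $(\mathsf X,\mathsf P)$ solves (5) with the required jumps and vanishes at $-\infty$.

The quantity $\mathfrak m^2\det\mathsf P\,\exp(-\int_t^0\operatorname{tr}A)$ is constant in $t$, hence equal to $1$. Therefore

$$\hat J=\Sigma_{vv}(0)\det\mathsf P(0)=\Sigma_{vv}(0)/\mathfrak m(0)^2>0 ,$$

which proves item 3. ∎

### 3.3 Proof of Theorem 3.2

*Step 1: deforming the jump times.* At time $0$ on an optimal path, $\nabla_yf\cdot\dot y=-a<0$. By compactness, $\nabla_yf\cdot\dot y<0$ along all our extremals on some interval $[-s_1,0]\subset(t_n,0]$. Fix a smooth nonzero $h\ge0$ supported in $(-s_1,0)$.

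For $|\eta|\le N^{-1/2}$ put $\sigma_\eta(s)=s+\eta h(s)$. Let $X^\eta$ be the trajectory obtained by moving each jump time $s$ of $X$ to $\sigma_\eta(s)$ and solving the voltage equation again. Then $X^\eta_{\sigma_\eta(s)}=(\tilde v^\eta_s,y_s)$, where

$$\frac d{ds}\tilde v^\eta_s=(1+\eta h'(s))\,f(\tilde v^\eta_s,y_s),\qquad\tilde v^\eta_{-s_1}=v_{-s_1}.$$

The first two derivatives of $\tilde v^\eta$ in $\eta$ are bounded. Moreover $\partial_\eta\tilde v^\eta_0=\beta+O\big((1+\|Y\|)/\sqrt N\big)$, with

$$\beta=\int h'(s)f(\gamma(s))\,e^{\int_s^0\partial_vf(\gamma)}ds=-\int h(s)\,(\nabla_yf\cdot\dot y)(s)\,e^{\int_s^0\partial_vf(\gamma)}ds\ \ge\ 1/C .$$

In the last integral, $\nabla_yf\cdot\dot y$ is evaluated along $\gamma$.

*Step 2: the cost of the deformation.* Make the change of variables $\sigma_\eta$ in the joint density of the jump times. For every nonnegative functional $\Phi$ this gives $\mathbb E_{\mathbb Q}\Phi(X)=\mathbb E_{\mathbb Q}[\Phi(X^\eta)L_\eta]$, where

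$$\log L_\eta=\sum_{\text{jumps }(s,k)}\log\vartheta_k(\eta,s)-N\int\sum_k\lambda_k(X_s)e^{\zeta_k\cdot p(s)}\big(\vartheta_k(\eta,s)-1\big)ds,$$

$$\vartheta_k(\eta,s)=\sigma_\eta'(s)\,\frac{\alpha_k(\tilde v^\eta_s)\,e^{\zeta_k\cdot p(\sigma_\eta(s))}}{\alpha_k(v_s)\,e^{\zeta_k\cdot p(s)}} .$$

The sum and the integral run over $[-s_1,0]$. The factors $\vartheta_k$ are predictable, equal to $1$ at $\eta=0$, and have two bounded derivatives in $\eta$. Hence $\log L_\eta=\eta M'+O(\eta^2(N+N'))$. Here $N'$ is the number of jumps in $[-s_1,0]$, and $M'$ is the integral of a bounded predictable process against the compensated jump measure. Both $M'/\sqrt N$ and $N'/N$ have bounded exponential moments of every order.

Since $\gamma$ is Lipschitz, the fluctuation of $X^\eta$ satisfies $Y^\eta_{\sigma_\eta(s)}=Y_s+O(\sqrt N|\eta|)$. The integrand of $R_N$ equals $\int_0^1(1-u)\,Y\cdot H_{xx}((1-u)\gamma+uX,p)Y\,du$. Using $\|Y\|\le C\sqrt N$, we see that $R_N$ changes by $O(\sqrt N|\eta|(1+\|Y\|))$.

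So there is a random variable $\Xi\ge1$, independent of the choice of $\eta$ and with bounded exponential moments of every order, such that

$$|\log L_\eta|+|R_N(X^\eta)-R_N(X)|+|Y_0^\eta-Y_0|+\big|\,\|Y^\eta\|-\|Y\|\,\big|\le\sqrt N\,|\eta|\,\Xi . \tag{9}$$

*Step 3: averaging.* Average the identity of Step 2 over $|\eta|\le\varepsilon/\sqrt N$, with $\varepsilon\le1$. The event $\{\|Y\|>N^{1/4}\}$ has probability at most $Ce^{-\sqrt N/C}$. By (9) and Hölder's inequality its contribution tends to $0$, even after multiplication by $\sqrt N$. Off this event,

$$\partial_\eta U(X^\eta)=N\beta(1+o(1)),\qquad U(X^0)=\sqrt N\,Y_0^v .$$

Take $\varepsilon=1$. The values of $\eta$ for which $U(X^\eta)\in\mathcal I$ form a proportion $O(N^{-1/2})$ of the averaging interval. Together with (9), Theorem 3.1 and Hölder's inequality, this proves item 1.

For item 2, consider

$$\Psi_N=\frac N{2\varepsilon}\int_{|\eta|\le\varepsilon/\sqrt N}\psi(U(X^\eta))\,d\eta .$$

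For large $N$ we have $|\Psi_N|\le C\varepsilon^{-1}\mathbf 1_{\{|Y_0^v|\le2\beta\varepsilon\}}$. Also $\Psi_N$ approaches $(2\beta\varepsilon)^{-1}\mathbf 1_{\{|Y_0^v|<\beta\varepsilon\}}\int\psi$, uniformly away from $|Y^v_0|=\beta\varepsilon$. By (9), the left side of item 2 differs from $\mathbb E_{\mathbb Q}[e^{R_N}g(Y_0)\Psi_N]$ by at most

$$C\,\mathbb E_{\mathbb Q}\big[\Xi\,e^{R_N+\Xi};\,|Y_0^v|\le2\beta\varepsilon\big]+o(1)\le C\,\mathbb Q\big(|Y_0^v|\le2\beta\varepsilon\big)^{1/2}+o(1).$$

Let $N\to\infty$ using Theorem 3.1. The error is $O(\sqrt\varepsilon)$, and the main term becomes $(2\beta\varepsilon)^{-1}\,\mathbb E[e^Rg(G_0);|G_0^v|<\beta\varepsilon]\int\psi$. Letting $\varepsilon\to0$ concludes. ∎

## 4 Spike statistics

The latency is $\tau_N=\inf\{t\ge0:v_t\ge c\}$. We say that a *spike* is recorded at time $t$ if $v_t=c$ and $v<c$ on $(t,t+1]$. Thus visits to $\{v\ge c\}$ separated by at most one time unit count as a single spike. The choice of this unit plays no role.

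**Theorem 4.1.** *Under Assumptions 2.1–2.3 there are $K>0$, a rational $\kappa\ge0$ and an integer $\ell\ge0$ such that $r_N=KN^\kappa(\log N)^\ell e^{-N\Delta}$ has the following properties.*

1. *Suppose that the starting points converge to a point whose deterministic orbit stays in $\{v<c\}$. Then $r_N\mathbb E[\tau_N]\to1$, and $r_N\tau_N$ converges to the exponential law of mean one. The spike times, multiplied by $r_N$, converge to a Poisson process of rate one.*
2. *Under any invariant law of $X$, the firing rate is $r_N(1+o(1))$ and the mean interspike interval is $(1+o(1))/r_N$.*

**Theorem 4.2.** *If all optimal paths are nondegenerate, then there are finitely many of them and each has $J>0$. In this case $\kappa=\ell=0$ and $K$ is given by (2).*

**Remark 4.1.** For a stationary Gaussian process with variance $s^2/N$ and derivative of variance $\omega^2s^2/N$, the analogous quantities are $J=s^2$, $\mu=c/s^2$ and $a=c\omega^2$. Formula (2) then gives Rice's constant $\omega/2\pi$.

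### 4.1 Reduction to a finite-dimensional integral

Let $\hat{\mathcal M}\subset\mathbb R^{nd}$ be the set of samples $(\gamma(t_1),\dots,\gamma(t_n))$ of optimal paths. By Proposition 2.1 it is a homeomorphic copy of $\mathcal M$.

**Lemma 4.1.** *There is a bounded open set $\mathcal W\supset\hat{\mathcal M}$ and, for $w$ in a neighbourhood of $\overline{\mathcal W}$, a broken extremal $(\gamma_w,p_w)$ with parameters analytic in $w$, such that*

$$\xi_i=\gamma_w(t_i)-w_i,\qquad\gamma_w^v(0)=c,\qquad p_w(0)=(\mu_w,0),\quad\mu_w>0 .$$

*For $w\in\hat{\mathcal M}$ it is the optimal path with sample $w$. The function $F(w)=I(\gamma_w)+\frac12|\xi|^2$ is analytic. It satisfies $F\ge\Delta$, with equality exactly on $\hat{\mathcal M}$, and*

$$|f(\gamma_w(0))|^2\le C\,(F(w)-\Delta). \tag{10}$$

**Proof.** Given $(x_1,w)$, solve Hamilton's equations forward from $(x_1,\pi(x_1))$ with the jumps $\xi_i=\gamma(t_i)-w_i$. The map $\mathcal B(x_1,w)=(\gamma^v(0),q(0))$ is analytic. The determinant of $\partial_{x_1}\mathcal B$ is a nonzero multiple of $\hat J$, which is positive by Theorem 3.1.

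Near the optimal paths, $\{\mathcal B=(c,0)\}$ is therefore an analytic manifold, and its projection onto $w$ is a local diffeomorphism. This projection is injective on the compact set of optimal paths, hence on a neighbourhood of it. This defines the family.

The action before $t_1$ is analytic in $x_1$, because the backward flow on the graph of $\pi$ also contracts in a complex neighbourhood of $x^*$. So $F$ is analytic. Since $I(\gamma_w)\ge\Delta$, we have $|\xi|^2\le2(F-\Delta)$, and the equality case follows.

Finally, $H$ vanishes before $t_1$, changes by $O(|\xi_i|)$ at $t_i$, and equals $\mu_wf(\gamma_w(0))$ at time $0$. This gives (10). ∎

We use the following consequence of resolution of singularities ([1, Section 7.3], [25, Chapter 7]). Let $F$ be real analytic near the closure of a bounded open set $\mathcal W$, and let its minimum $\Delta$ on $\overline{\mathcal W}$ be attained only in $\mathcal W$. Then, for $g$ continuous and positive on $\overline{\mathcal W}$,

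$$\int_{\mathcal W}g\,e^{-N(F-\Delta)}dw\sim K_g\,N^{-s}(\log N)^\ell, \tag{11}$$

where $K_g>0$, $s$ is rational and $\ell\ge0$ is an integer. The references treat smooth $g$. The continuous case follows by uniform approximation, since $s$ and $\ell$ do not depend on $g$.

Shrink $\mathcal W$ so that $a_w=-(b\cdot\nabla f)(\gamma_w(0))$ is positive on its closure, and define

$$\bar r_N=\Big(\frac N{2\pi}\Big)^{nd/2}\int_{\mathcal W}\frac1{2\pi}\sqrt{\frac{a_w}{\mu_w\hat J_w}}\;e^{-NF(w)}\,dw . \tag{12}$$

By (11), $\bar r_N\sim r_N$ for a sequence $r_N$ of the form stated in Theorem 4.1. We have $\kappa\ge0$ because $F-\Delta$ vanishes at least quadratically at a minimum.

### 4.2 Spikes in a short window

**Proposition 4.1.** *Uniformly over all starting points and all starting times before $-S_N$,*

$$\mathbb P\big(\text{a spike is recorded in }[0,N^{-1/2})\big)=N^{-1/2}\,r_N\,(1+o(1)).$$

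For $x=(v,y)$ write $U(x)=N(v-c)$ and $Z(x)=\sqrt Nf(x)$.

**Lemma 4.2.** *Let $X$ start at time $0$.*

1. *The probability $\mathbb P_x(\max_{t\le N^{-1/2}}v_t\ge c)$ vanishes if $v<c-CN^{-1/2}$. For every $r>0$ it is at most $C_re^{r(U(x)+|Z(x)|)}$.*
2. *Let $x_N\to\gamma(0)$ with $\gamma\in\mathcal M$, and let $(U(x_N),Z(x_N))\to(U,Z)$. Put $\Pi(u)=U+Zu-au^2/2$. Then $N(v_{u/\sqrt N}-c)\to\Pi(u)$ in probability for each $u\ge0$.*
3. *Suppose moreover that $\Pi$ has no double root and no root at $0$ or $1$. The probability of a spike in $[0,N^{-1/2})$ tends to $1$ if $\Pi$ has real roots and the larger one lies in $(0,1)$. Otherwise it tends to $0$.*

**Proof.** We have

$$f(X_t)=f(x)+\int_0^t\big(b\cdot\nabla f+O(1/N)\big)(X_s)\,ds+M''_t,$$

where $\sqrt NM''$ is a martingale satisfying (8). For $t\le N^{-1/2}$ it follows that $N(v_t-v_0)\le|Z(x)|+C+\sqrt N\sup_{s\le N^{-1/2}}|M''_s|$. The last term has bounded exponential moments, and $f$ is bounded. This proves item 1.

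Fix a small $\varepsilon>0$. The exponential supermartingale inequality shows that $|M''_t|\le\varepsilon(t+N^{-1/2})$ for all $t$, with probability tending to one. For small $s_2>0$, the law of large numbers gives $|b\cdot\nabla f+a|\le\varepsilon$ along $X$ on $[0,s_2]$. By item 3 of Proposition 2.1, it also gives $v<c$ on $[s_2,2]$. Hence, with probability tending to one,

$$|N(v_{u/\sqrt N}-c)-\Pi(u)|\le2\varepsilon(1+u)^2\qquad\text{for all }u\le s_2\sqrt N .$$

This proves item 2. It also shows that $\sqrt N$ times the last visit of $v$ to $[c,\infty)$ in $[0,2]$ converges to the larger root of $\Pi$ when this root is positive. If $\Pi<0$ on $[0,\infty)$, there is no such visit. A spike in $[0,N^{-1/2})$ occurs exactly when this last visit lies in that interval, which gives item 3. ∎

**Proof of Proposition 4.1.**

*Step 1: a limit measure.* Put

$$\Lambda_N=\Big(\frac N{2\pi}\Big)^{nd/2}\int_{\mathcal W}(2\pi\hat J_w)^{-1/2}e^{-NF(w)}dw\ \ge\ e^{-N\Delta}/C,$$

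and let $\nu_N$ be the probability on $\mathcal W$ with density proportional to this integrand. Set $z_N(w)=\sqrt Nf(\gamma_w(0))$. By (10), $e^{r|z_N|}\le C_re^{N(F-\Delta)/2}$. Applying (11) with $N/2$ and with $N$ shows that all exponential moments of $z_N$ under $\nu_N$ are bounded.

It suffices to prove the proposition along a subsequence on which $(w,z_N)$ converges in law under $\nu_N$. Write the limit as $(\gamma,z)$ with $\gamma\in\mathcal M$. Let $\rho$ be the law of $(\gamma,\ z+\nabla f(\gamma(0))\cdot G')$, where $G'$ has conditional law $\mathcal N_\gamma$ given $(\gamma,z)$. The measure $\rho$ does not depend on the starting point of $X$.

*Step 2: the law of $X_0$ near the threshold.* Let $\psi_N(x',x)\in[0,1]$ satisfy the two bounds of item 1 of Lemma 4.2. Suppose that $\psi_N(x_N',x_N)\to\psi(\gamma,U,Z)$ whenever

$$(x'_N,\ x_N,\ U(x_N),\ Z(x_N))\to(\gamma(t_1),\ \gamma(0),\ U,\ Z),$$

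except for finitely many $U$ for each $(\gamma,Z)$. We claim that, uniformly in the starting data,

$$\frac{\sqrt N}{\Lambda_N}\,\mathbb E\,\psi_N(X_{t_1},X_0)\longrightarrow\int\rho(d\gamma,dZ)\int e^{-\mu U}\psi(\gamma,U,Z)\,dU . \tag{13}$$

By the Markov property we may start at $-S_N$. Insert in the expectation the identity

$$1=\Big(\frac N{2\pi}\Big)^{nd/2}\int_{\mathbb R^{nd}}\prod_ie^{-N|X_{t_i}-w_i|^2/2}\,dw .$$

The values $w\notin\mathcal W$ contribute $O(e^{-N(\Delta+\eta)})$ for some $\eta>0$. Indeed, the second bound of Lemma 2.1 discards the trajectories far from $\mathcal M$. For the others, the Gaussian mass outside $\mathcal W$ is at most $Ce^{-N/C}$, and the first bound of Lemma 2.1 applies with a smaller $\delta$.

By Proposition 2.2, the left side of (13) is thus

$$(1+o(1))\int\nu_N(dw)\,\sqrt{2\pi\hat J_wN}\;\mathbb E_{\mathbb Q_w}\big[e^{R_N-\mu_wU}\psi_N\big]+o(1),$$

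where $\mathbb Q_w$ is the law associated with $(\gamma_w,p_w)$.

For $r>1+\max\mu_w$ we have $e^{-\mu_wU}\psi_N\le Ce^{-|U|/C}e^{r|Z|}$, and $|Z|\le|z_N|+C|Y_0|$. By item 1 of Theorem 3.2, the integrand above is at most $Ce^{r|z_N|}$. The same item shows that large values of $|U|$ or $\|Y\|$ are uniformly negligible.

When $\|Y\|$ is bounded, $Z=z_N+\nabla f(\gamma_w(0))\cdot Y_0+o(1)$. Item 2 of Theorem 3.2 and the extended continuous mapping theorem then give the limit of the integrand along any sequence on which $(w,z_N)$ converges. Uniform integrability of $e^{r|z_N|}$ yields (13).

*Step 3: identification of $\rho$.* Fix $u\in[0,1]$ and a continuous $\chi:E\to[0,1]$, and put $s=u/\sqrt N$. We evaluate $\mathbb E[\chi(X_{t_1});\,v_s\ge c]$ in two ways.

First apply (13) to $\psi_N(x',x)=\chi(x')\,\mathbb P_x(v_s\ge c)$. By Lemma 4.2, the normalized limit is

$$\int\rho(d\gamma,dZ)\,\chi(\gamma(t_1))\,\mu^{-1}e^{\mu(uZ-au^2/2)} .$$

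Second, replace $\chi(X_{t_1})$ by $\chi(X_{t_1+s})$. This does not change the limit. Indeed, a displacement of fixed size during a time $s$ needs a number of jumps proportional to $N$, and this has probability at most $e^{-N\log N/C}$. Now move the origin of time to $s$ and apply (13) with $u=0$. The limit is $\int\rho(d\gamma,dZ)\,\chi(\gamma(t_1))\,\mu^{-1}$.

The two limits agree for every $\chi$, and $\gamma(t_1)$ determines $\gamma$. Hence $\mathbb E_\rho[e^{\mu uZ}\,|\,\gamma]=e^{\mu au^2/2}$ for $0\le u\le1$. So, given $\gamma$, the variable $Z$ is centred Gaussian with variance $a/\mu$.

*Step 4: conclusion.* Apply (13) to the probability of a spike in $[0,N^{-1/2})$ starting from $x$. By Lemma 4.2, $\psi$ is the indicator that the larger root $u$ of $\Pi$ lies in $(0,1)$. Parametrize this set by $u$ and by the slope $s=-\Pi'(u)>0$. Then

$$Z=au-s,\qquad U=su-\frac{au^2}2,\qquad dU\,dZ=s\,ds\,du,\qquad U+\frac{Z^2}{2a}=\frac{s^2}{2a}.$$

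Given $\gamma$, the integral in (13) is therefore

$$\sqrt{\frac\mu{2\pi a}}\int_0^\infty s\,e^{-\mu s^2/(2a)}ds=\sqrt{\frac a{2\pi\mu}} .$$

Finally, $\Lambda_N\int\sqrt{a_w/(2\pi\mu_w)}\,\nu_N(dw)=\bar r_N\sim r_N$. ∎

### 4.3 Proof of Theorem 4.1

Let $X$ start at time $0$ from any point, and put $L=\lceil S_N\rceil+2$. Let $\Theta_j$ be the number of spikes in $[j,j+1)$. It takes values in $\{0,1\}$ and is $\mathcal F_{j+2}$-measurable. Summing Proposition 4.1 over short windows gives, uniformly,

$$\mathbb E[\Theta_j\,|\,\mathcal F_{j-L+2}]=r_N(1+o(1)),\qquad j\ge L. \tag{14}$$

*Step 1: spikes do not cluster.* We claim that, for some $\eta'>0$,

$$\mathbb E[\Theta_j\Theta_{j+i}]\le e^{-N(\Delta+\eta')},\qquad j\ge L,\quad1\le i\le L. \tag{15}$$

Since $v$ is Lipschitz, a spike forces $v\ge c-\eta$ at a nearby point of a sufficiently fine fixed grid. If $i$ exceeds a constant, the first bound of Lemma 2.1 gives $\mathbb E[\Theta_{j+i}\,|\,\mathcal F_{j+2}]\le Ce^{-N\Delta/2}$. Together with (14), this proves (15).

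For bounded $i$, recall that two spikes are more than one time unit apart. By Proposition 2.1, on any interval $[1/2,T']$ the optimal paths stay below $c$ by a uniform margin. The second bound of Lemma 2.1, applied at the grid point, gives (15).

*Step 2: the Poisson limit.* Let $g:[0,\infty)\to[0,1]$ be a step function with bounded support, and put

$$P_j=\prod_{2L\le i\le j}\big(1-g(r_Ni)\,\Theta_i\big).$$

We have $|P_{j-1}-P_{j-L}|\le\sum_{j-L<i<j}\Theta_i$, and $P_{j-L}$ is $\mathcal F_{j-L+2}$-measurable. By (14) and (15), $\mathbb E[\Theta_jP_{j-1}]=r_N\mathbb E[P_{j-1}]+o(r_N)$. Therefore

$$\mathbb E P_j=\big(1-r_N\,g(r_Nj)\big)\,\mathbb EP_{j-1}+o(r_N).$$

Iterating over $O(1/r_N)$ steps gives $\mathbb EP_\infty\to\exp(-\int g)$. So the rescaled spikes after time $2L$ converge to a Poisson process of rate one, uniformly in the starting point.

*Step 3: the three statistics.* Let $\sigma_N$ be the first spike after time $2L$. By Step 2, $r_N\sigma_N$ converges to the exponential law. The uniformity in Step 2 and the Markov property give $r_N\sigma_N$ uniformly exponential tails.

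For starting points as in item 1, $\mathbb P(\tau_N\le2L)\to0$. This follows from the law of large numbers on a bounded interval and from Lemma 2.1 afterwards. Moreover, from any state, $v$ spends a full time unit below $c$ within a bounded time, with probability tending to one. Hence $\sigma_N-\tau_N$ is bounded in probability. Since $\tau_N\le\sigma_N$, the variables $r_N\tau_N$ are uniformly integrable, and item 1 follows.

Under an invariant law, the spikes form a stationary point process. It is almost surely nonempty, and its intensity is $r_N(1+o(1))$ by (14). The Palm mean of the interspike interval is the inverse of this intensity. ∎

### 4.4 Proof of Theorem 4.2

Along the family of Lemma 4.1, the first variation of the action is

$$\delta I=p(0)\cdot\delta\gamma(0)-\sum_i\xi_i\cdot\delta\gamma(t_i)=-\sum_i\xi_i\cdot\delta\gamma(t_i).$$

Since $\xi_i=\gamma_w(t_i)-w_i$, it follows that $\nabla F=-\xi$.

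We compute the Jacobian determinant of $(x_1,w)\mapsto(\mathcal B,\xi)$ at an optimal path in two ways. By Schur's formula it equals $\det(\partial_{x_1}\mathcal B|_w)\,\det(-F'')$. On the other hand, the map factors through $(x_1,w)\mapsto(x_1,\xi)$, which is triangular with determinant $(-1)^{nd}$. So the determinant also equals $(-1)^{nd}\det(\partial_{x_1}\mathcal B|_\xi)$.

The determinants of $\partial_{x_1}\mathcal B$ at fixed $w$ and at fixed $\xi=0$ are $\hat J$ and $J$, multiplied by the same nonzero normalizing constant. Hence

$$\hat J_w\,\det F''(w)=J(\gamma_w),\qquad w\in\hat{\mathcal M}.$$

If $J\ne0$ on $\mathcal M$, all the minima of $F$ are nondegenerate. They are then finitely many, and $J>0$ at each. The ordinary Laplace method applied to (12) gives $\bar r_N\sim Ke^{-N\Delta}$, with $K$ as in (2). ∎

## 5 Application to the Morris–Lecar model

### 5.1 The 2-dimensional model

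In the PDMP of [18, Section 5.1], $m=1$ and $y$ is the fraction of open potassium gates. Gates open at rate $\alpha_{\rm K}=\lambda_{\rm K}N_\infty$ and close at rate $\beta_{\rm K}=\lambda_{\rm K}(1-N_\infty)$. The voltage field is

$$f(v,y)=\frac1{C_m}\Big(I_{\rm app}-g_{\rm Leak}(v-V_{\rm Leak})-g_{\rm Ca}M_\infty(v)(v-V_{\rm Ca})-g_{\rm K}\,y\,(v-V_{\rm K})\Big).$$

The functions $M_\infty$ and $N_\infty$ are analytic sigmoids with values in $(0,1)$, and $\lambda_{\rm K}$ is analytic and positive. The Hamiltonian is

$$H=p^vf(v,y)+(1-y)\,\alpha_{\rm K}(v)(e^q-1)+y\,\beta_{\rm K}(v)(e^{-q}-1).$$

Assumption 2.1 holds when $[v_-,v_+]$ is large enough. By the Poincaré–Bendixson theorem, Assumption 2.2 says that the deterministic model has a single equilibrium, which is linearly stable, and no periodic orbit. For the parameters of [18], where $I_{\rm app}=60$, this is what the numerical bifurcation diagram shows [12, Section 3.2]. We keep it as a hypothesis and do not certify it for these values.

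### 5.2 The prefactor

Suppose that $v^*>V_{\rm K}$. Let $c_{\max}$ be the first zero of $f(\cdot,0)$ above $v^*$, which is the voltage reached when all gates are closed.

**Theorem 5.1.** *Under Assumption 2.2, Theorem 4.1 holds for every threshold $c\in(v^*,c_{\max})$. For all but countably many of these thresholds, $\mathcal M$ is finite and*

$$r_N=\frac{e^{-N\Delta}}{2\pi}\sum_{\gamma\in\mathcal M}\left(\frac{g_{\rm K}\,(c-V_{\rm K})\,\lambda_{\rm K}(c)\,\big(N_\infty(c)-y_c\big)}{C_m\,\mu(\gamma)\,J(\gamma)}\right)^{1/2},$$

*where $y_c$ is the solution of $f(c,y_c)=0$.*

**Proof.** We have $\partial_yf<0$ for $v>V_{\rm K}$. Starting from $x^*$, lower $y$ linearly to a small positive value and hold it there. The voltage then reaches $c$ in finite time and at finite cost. So Assumption 2.3 holds. By Proposition 2.1, every optimal path ends at $(c,y_c)$, where $a=-\partial_yf\cdot\lambda_{\rm K}(N_\infty-y_c)$. By Theorem 4.2, it remains to prove nondegeneracy outside a countable set of thresholds.

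Let $\mathcal U$ be the unstable manifold of $(x^*,0)$ in $\operatorname{int}E\times\mathbb R^2$. It is an immersed analytic surface that does not depend on $c$. Let $\mathcal C$ be its subset defined by $q=0$, $p^v>0$ and $v>V_{\rm K}$.

The Hamiltonian field is tangent to $\mathcal U$, and $\dot q=-p^v\partial_yf\ne0$ on $\mathcal C$. Hence $\mathcal C$ is an analytic curve with countably many components. It contains the endpoint $(\gamma(0),p(0))$ of every optimal path, for every threshold.

By Definition 2.1, $J(\gamma)=0$ exactly when some nonzero tangent vector to $\mathcal U$ at this endpoint has $\delta v=\delta q=0$. This means that the endpoint is a critical point of $v$ restricted to $\mathcal C$, so that $c$ is a critical value. An analytic function on a connected curve is either constant or has isolated critical points. There are therefore only countably many critical values. ∎

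The proof also describes how the constants are obtained. The orbits in $\mathcal U$ form a one-parameter family. One shoots in this family for $q=0$ at $v=c$, keeps the solutions of least action, and integrates (5) along them. This single deterministic computation gives the asymptotic latency, interspike interval and firing rate for all large $N$ at once.
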